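\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ac}{\mathscr A}
\newcommand{\Bc}{\mathscr B}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Ec}{\mathscr E}
\newcommand{\rr}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cinfc}{C^\infty_c}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\ds}{\mathrm{dis}}
\newcommand{\dd}{\mathbf d}
\newcommand{\ii}{\mathrm i}
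\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}\medskip}

\begin{document}

\begin{center}
{\bf LOCAL INDEX THEORY ON LIE GROUPOIDS\\ WITH DEGENERATE FIXED POINTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Perrot computed the excision map of the pseudodifferential extension attached to a Lie groupoid action as a residue at the fixed points, provided these are non-degenerate. We obtain a fixed-point formula for every action satisfying a {\L}ojasiewicz inequality. This includes all real-analytic actions, however singular their fixed points. For analytic actions and cocycles that are smooth along the localization manifold, the formula is a residue of zeta-functions with multiple poles. The hypothesis cannot be removed: for a certain isometric action of the two-torus, localization at the fixed points holds if and only if the inequality does.
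\end{abstract}

\noindent{\bf Keywords:} Lie groupoids, cyclic cohomology, index theory, residues.\\
{\bf MSC:} 19D55, 19K56, 58J42.

\section{Introduction}

Let a Lie groupoid $G\rightrightarrows B$ act on a surjective submersion $\pi:M\to B$ with fibres of dimension $d\geq1$. The fibrewise pseudodifferential operators of order $\leq0$ and the diffeomorphisms supplied by $G$ generate an algebra $\Ec$ of Fourier integral operators. The leading symbol gives an extension
$$
(E):\quad 0\to\Bc\to\Ec\to\Ac\to0,\qquad \Ac=\cinfc(S^*_\pi M\rtimes G).
$$
To each class $[\varphi]$ in the topological periodic cyclic cohomology of $\Cc=\cinfc(G)$, Perrot \cite{P1} associates a class $\tau_*[\varphi]\in HP^\bullet(\Bc)$. By \cite{Ni,P2}, the resulting higher index of an invertible symbol $u$ is
\begin{equation}\label{pairing}
\langle\tau_*[\varphi],\mathrm{Ind}_E[u]\rangle=\langle E^*\tau_*[\varphi],[u]\rangle ,
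\end{equation}
where $E^*$ is the excision map. A local index theorem therefore amounts to a local representative of $E^*\tau_*[\varphi]$.

The main result of \cite{P1}, Theorem 5.6, provides one when $\varphi$ is localized at an Ad-invariant isotropic submanifold $O\subset G$ whose action is \emph{non-degenerate}. The representative is a residue cocycle supported on the set $\pi^*O$ of fixed points in the cosphere bundle. Non-degeneracy requires the fixed sets to be manifolds varying smoothly with $g\in O$, with $1-g'$ invertible in the normal directions. This rules out parabolic fixed points. It also rules out $O=G$ for every non-trivial action of a connected compact group.

Later work evaluates the formula at the units in terms of the Todd class \cite{P3}, and studies elements of finite order in discrete groups of canonical transformations \cite{SS}. Degenerate fixed points of conformal maps in complex dimension one are treated in \cite{P4}. To our knowledge, the general theorem has not been extended beyond the non-degenerate case. The natural question is whether it holds with no hypothesis at all. We show that it does not, and we prove it under a much weaker one.

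Let $O$ be any closed Ad-invariant isotropic subset. Let $F\subset\pi^*O$ be the set of pairs $(\xi,g)$ such that $g\in O$ fixes the covector $\xi$. We call the action of $O$ \emph{tame} if the displacement of $\xi$ by $g$ is locally bounded below by a power of the distance from $(\xi,g)$ to $F$. Non-degenerate actions are tame, and so are all real-analytic actions with $O$ subanalytic. Below, $HP_\ds$ is computed by distributions, and $HP_\tp$ by distributions of bounded order.

\medskip
\noindent{\bf Theorem \ref{tmain}} {\it If the action of $O$ is tame, there is a commutative diagram
$$
\xymatrix{
HP^\bullet(\Bc)\ar[r]^{E^*} & HP^{\bullet+1}(\Ac)\\
HP^\bullet_\tp(\Cc)_{[O]}\ar[u]^{\tau_*}\ar[r]^{\pi^!_G} & HP^{\bullet+1}_\ds(\Ac)_{[F]}\ar[u]}
$$
in which $\pi^!_G$ is given by an explicit finite-part formula. If the exponent in the tameness inequality is uniform, $HP_\ds$ may be replaced by $HP_\tp$.}

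\medskip
For an analytic action we also localize $E^*\tau_*[\varphi]$ at the fixed points when $\varphi$ itself is not localized (Corollary \ref{call}). Moreover the finite part can often be replaced by a residue.

\medskip
\noindent{\bf Theorem \ref{tres}} {\it Suppose that the action and the submanifold $O$ are real-analytic, and that $\varphi$ is regular along $O$. Then $\pi^!_G[\varphi]$ is given by residues of zeta-functions with poles of order at most $\dim O+d$. No condition is imposed on the fixed points.}

\medskip
Regularity is defined in section \ref{szeta}, and is automatic for discrete groups. For those groups the bound $d$ on the order of the poles is attained. Finally, tameness cannot be dropped.

\medskip
\noindent{\bf Theorem \ref{tsharp}} {\it There is an isometric action of $G=\TT^2$ on $\mathbb{CP}^1\times\TT$ with the following property. For a closed subset $O\subset G$, the map $E^*\tau_*$ on $HP^0_\tp(\Cc)_{[O]}$ localizes at $\pi^*O$ if and only if the action of $O$ is tame. This fails for some smooth closed curve $O$.}

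\medskip
We do not decide whether tameness can be omitted in the special cases where $G$ is discrete or $O$ is the whole isotropy set.

The proof of Theorem \ref{tmain} starts from Perrot's description of $E^*$ by renormalized traces \cite{P2}, but uses no zeta-function. We show that the squared displacement acts null-homotopically on cyclic cochains, and then divide by it. This follows the pattern of the Berline--Vergne localization argument \cite{BV}, with a homotopy modelled on the Cartan formula for derivations \cite{Go}. Cutting off chains by a function of the distance is due to Teleman \cite{Te}; see \cite{PPT} for proper groupoids. The division argument goes back to {\L}ojasiewicz \cite{Lo}, and a closely related extension procedure is in \cite{Da}. In Theorem \ref{tres} we use resolution of singularities as Atiyah did \cite{At}; for compact groups compare \cite{BH,Ra}. Multiple poles enter as they do in the Connes--Moscovici formula \cite{CM}.

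Section \ref{sconv} introduces tame actions. Section \ref{sloc} proves a localization theorem for general Lie groupoids, and section \ref{sexc} applies it to the excision map. Section \ref{szeta} contains the residue formula and section \ref{ssharp} the counterexample.

\section{Convolution algebras and tame actions}\label{sconv}

Manifolds are Hausdorff and second countable, and groupoids carry a smooth Haar system. The groupoid $G$ acts on the right, and $(U_gf)(x)=f(x\cdot g)$. Put $S=S^*_\pi M$ and $H=S\rtimes G$, with $r(\xi,g)=\xi$ and $s(\xi,g)=\xi\cdot g$. Thus $\Ac=\cinfc(H)$.

An element $e\in\Ec$ is a smooth compactly supported family of compactly supported classical operators $e(g)$ of order $\leq0$ on the fibres $M_{r(g)}$. The product is defined by
$$
(e_1e_2)(g)U_g=\int_{g_1g_2=g}e_1(g_1)U_{g_1}e_2(g_2)U_{g_2}.
$$
We write $\Ec^{-j}$ for the ideal of elements of order $\leq-j$, so that $\Bc=\Ec^{-1}$.

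Throughout, $O\subset G$ is closed and invariant under conjugation, and $r=s$ on $O$. The set of composable $n$-tuples with product in $O$ is $O^{(n)}\subset G^n$. A metric on the fibres of $\pi$ defines a homomorphism
$$
\ell:H\to\rr,\qquad \ell(\xi,g)=\ln(|\xi\cdot g|/|\xi|).
$$
We set
$$
\pi^*O=\{(\xi,g)\in H\ |\ g\in O,\ \xi\cdot g=\xi\text{ in }S\},\qquad F=\pi^*O\cap\ell^{-1}(0).
$$
Choose a proper embedding $\iota:S\to\rr^N$ and put
$$
D(\xi,g)=|\iota(\xi\cdot g)-\iota(\xi)|^2+\ell(\xi,g)^2 .
$$
Up to locally bounded factors, $D$ is the squared distance in $T^*_\pi M$ between a unit covector and its image. The next definition is therefore independent of these choices.

\begin{definition}
The action of $O$ is \emph{tame} if each point of $F$ has a neighbourhood in $H$ on which, for some $c,\nu>0$,
\begin{equation}\label{loj}
D(\xi,g)\geq c\,\dist((\xi,g),F)^\nu\qquad\text{whenever }g\in O .
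\end{equation}
It is \emph{uniformly tame} if the same $\nu$ works at all points.
\end{definition}

Recall from \cite[Definition 5.1]{P1} that the action of a submanifold $O$ is non-degenerate if the following holds. The fixed sets $M^g_{r(g)}$ are submanifolds depending smoothly on $g\in O$. Their tangent spaces have $g$-invariant complements, on which the differential $g'$ satisfies $\det(1-g')\neq0$.

\begin{proposition}\label{ptame}
i) A non-degenerate action is uniformly tame.\\
ii) If $G$, $M$, $\pi$ and the action are real-analytic and $O$ is subanalytic, the action of $O$ is tame.
\end{proposition}
\pf i) Choose fibre coordinates $(x,y)$, depending smoothly on $g\in O$, such that the fixed set is $\{y=0\}$ and the vectors $\partial/\partial y$ span the invariant complement along it. Let $(p,q)$ be the dual coordinates. The point $(x,y)$ is moved by at least $c|y|$. Over $y=0$ the covector $(p,q)$ is sent to $(p,{}^tg'^{-1}q)$. Hence $D^{1/2}\geq c|y|$ and $D^{1/2}\geq c|q|-C|y|$. Since $F=\{y=q=0\}$, we get (\ref{loj}) with $\nu=2$.

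ii) Near a point of $F$ we may take $D$ to be analytic. The {\L}ojasiewicz inequality \cite[\S6]{BM} states that a function $f$ analytic near a compact subanalytic set $Y$ satisfies $|f|\geq c\,\dist(\cdot,Y\cap f^{-1}(0))^\nu$ on $Y$. This gives (\ref{loj}). \cqfd

Part ii) applies to all smooth actions of compact Lie groups, since these are analytic in the charts given by the slice theorem. Tameness is automatically uniform if $G$ and $M$ are compact, or if $M$ is compact and $O$ is a conjugacy class in a discrete group.

\section{Localization in cyclic cohomology}\label{sloc}

In this section $H\rightrightarrows S$ is an arbitrary Lie groupoid and $\Ac=\cinfc(H)$. We fix a smooth homomorphism $\ell:H\to\rr$ and a proper embedding $\iota:S\to\rr^N$.

We use the $X$-complex of Cuntz and Quillen \cite{CQ}. Let $T\Ac$ be the non-unital tensor algebra and $J\Ac$ the kernel of $T\Ac\to\Ac$. Both the even and the odd part of $X(T\Ac)$ are copies of $\bigoplus_{n\geq1}\Ac^{\otimes n}$. For $f=a_1\otimes\dots\otimes a_n$ define even chains $[f]_j$ and odd chains $\langle f\rangle_j$ by
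\begin{align*}
[f]_j&=a_{j+1}\otimes\dots\otimes a_n\otimes a_1\otimes\dots\otimes a_j,\\
\langle f\rangle_j&=\natural(a_{j+1}\otimes\dots\otimes a_n\otimes a_1\otimes\dots\otimes a_{j-1}\,\dd a_j).
\end{align*}
Thus $[f]_0=[f]_n=f$, and the boundary is
$$
\partial f=\sum_{j=1}^n\langle f\rangle_j,\qquad \partial\langle f\rangle_j=[f]_j-[f]_{j-1}.
$$
There is a linear isomorphism $\Omega\Ac\cong X(T\Ac)$, where $\Omega^0\Ac=\Ac$ and $\Omega^n\Ac=\Ac^{\otimes(n+1)}\oplus\Ac^{\otimes n}$. With $\omega(a,b)=ab-a\otimes b$, it is given by
\begin{equation}\label{cq}
\begin{aligned}
a_0da_1\dots da_{2k}&\mapsto a_0\otimes\omega(a_1,a_2)\otimes\dots\otimes\omega(a_{2k-1},a_{2k}),\\
a_0da_1\dots da_{2k}\,da&\mapsto\natural\big(a_0\otimes\omega(a_1,a_2)\otimes\dots\otimes\omega(a_{2k-1},a_{2k})\,\dd a\big).
\end{aligned}
\end{equation}
A cochain is \emph{periodic} if it vanishes on $\Omega^n\Ac$ for large $n$. Equivalently, it vanishes on $(J\Ac)^k$ and $\natural(J\Ac)^k\dd\Ac$ for large $k$. Periodic cochains compute $HP^\bullet(\Ac)$. All this holds for any algebra.

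By \emph{elementary operations} we mean cyclic permutations and the contractions $a_j\otimes a_{j+1}\mapsto a_ja_{j+1}$ for $j<n$. The boundary, the isomorphism (\ref{cq}) and its inverse are linear combinations of composites of these. They extend continuously to the spaces $\cinfc(H^n)$.

\begin{definition}
A \emph{cyclic family} $Y$ is a sequence of closed sets $Y_n\subset H^n$, invariant under cyclic permutations, such that whenever $\gamma_j,\gamma_{j+1}$ are composable,
$$
(\gamma_1,\dots,\gamma_n)\in Y_n\iff(\gamma_1,\dots,\gamma_j\gamma_{j+1},\dots,\gamma_n)\in Y_{n-1}.
$$
We denote by $C_Y$ the complex of periodic cochains whose restrictions to $\Ac^{\otimes n}$ are distributions supported in $Y_n$. Its cohomology is $HP^\bullet_\ds(\Ac)_{[Y]}$. The subcomplex of distributions of bounded order has cohomology $HP^\bullet_\tp(\Ac)_{[Y]}$.
\end{definition}

The elementary operations preserve test functions supported outside $Y$. So these conditions can be checked on either side of (\ref{cq}), and an element of $C_Y$ is just a finite collection of distributions on the tensor summands of $\Omega\Ac$. A closed Ad-invariant isotropic set $F\subset H$ defines the cyclic family $(F^{(n)})$. The corresponding group $HP^\bullet_\tp(\Ac)_{[F]}$ is the localized cohomology of \cite{P1}.

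With the convention $\gamma_{n+1}=\gamma_1$, define on $H^n$
$$
L=\sum_{j=1}^n\ell(\gamma_j),\qquad D=\sum_{j=1}^n|\iota s(\gamma_j)-\iota r(\gamma_{j+1})|^2+L^2 .
$$
These functions are invariant under cyclic permutations, and are unchanged when two composable neighbours are composed. Multiplication by $L$, or by a smooth function of $D$, thus commutes with the elementary operations. It is a chain map of $C_Y$ and acts separately on each tensor summand of $\Omega\Ac$. Also, $Z=Y\cap D^{-1}(0)$ is a cyclic family.

\begin{lemma}\label{lhom}
There is an odd operator $\Theta$ with $\partial\Theta+\Theta\partial=D$, whose transpose preserves every $C_Y$ and the boundedness of the order.
\end{lemma}
\pf Let $w_j$ denote either $|\iota s(\gamma_j)-\iota r(\gamma_{j+1})|^2$ or $\ell(\gamma_j)$. For $f$ of length $n$ set
\begin{equation}\label{theta}
\Theta_wf=\sum_{1\leq j<i\leq n}\langle w_jf\rangle_i,\qquad \Theta_w\langle f\rangle_n=w_nf .
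\end{equation}
By cyclic symmetry $\Theta_w\langle f\rangle_j=[w_jf]_j$. On even chains we find
$$
\partial\Theta_wf=\sum_{j<n}\big(w_jf-[w_jf]_j\big),\qquad \Theta_w\partial f=\sum_{j\leq n}[w_jf]_j .
$$
On odd chains we find
$$
\partial\Theta_w\langle f\rangle_n=\sum_{i\leq n}\langle w_nf\rangle_i,\qquad
\Theta_w\partial\langle f\rangle_n=\sum_{j<n}\langle w_jf\rangle_n-\sum_{i<n}\langle w_nf\rangle_i .
$$
Hence $\partial\Theta_w+\Theta_w\partial=\sum_jw_j$ in both parities. Let $\Theta'$ and $\Theta''$ correspond to the first and second choice of weights, and put $\Theta=\Theta'+L\Theta''$. Then $\partial\Theta+\Theta\partial=D$. Supports and orders are preserved, because only permutations and smooth factors occur.

It remains to check periodicity. A weight of the first kind is a finite sum of products $u(s(\gamma_j))v(r(\gamma_{j+1}))$. Such a product acts on $a_j$ by a right multiplier and on $a_{j+1}$ by a left multiplier. Multipliers acting on the first or last letter of a tensor preserve $J\Ac$. A weight of the second kind acts on $a_j$ alone.

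Let $x=x_1\otimes\dots\otimes x_k$ with all $x_l\in J\Ac$. Group the terms of $\Theta_wx$ according to the factor $x_l$ containing the letter $i$, and according to the position of the weight, inside a factor or between two factors. In each group, all but at most two of the factors are at most changed by multipliers. Therefore $\Theta_wx\in\natural(J\Ac)^{k-2}\dd\Ac$. Similarly $\Theta_w\natural(x\,\dd a)\in(J\Ac)^k$. \cqfd

The next lemma is a form of the classical division of distributions, with control of the support.

\begin{lemma}\label{ldiv}
Let $Y$ be a closed subset of a manifold, $D\geq0$ a smooth function, and $Z=Y\cap D^{-1}(0)$. Suppose that near each point of $Z$ one has $D\geq c\,\dist(\cdot,Z)^\nu$ on $Y$. Then for each distribution $u$ supported in $Y$ there is a distribution $\Pf(u/D)$, supported in $Y$, such that $D\Pf(u/D)=u$ outside $Z$. If $\nu$ is uniform and $u$ has finite order, so does $\Pf(u/D)$.
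\end{lemma}
\pf By a locally finite partition of unity we may assume that $u$ has order $k$ and compact support in a small ball of $\rr^q$. If this support misses $Z$ we simply divide. Otherwise we replace $Z$ by its intersection with a slightly larger closed ball.

Take a Whitney partition of unity $(\chi_i)$ of $\rr^q\setminus Z$ \cite[Ch.~VI]{St}, and keep the indices for which $\supp\chi_i$ meets $\supp u$. The diameter $\delta_i$ of $\supp\chi_i$ is comparable to its distance from $Z$. Moreover $|\partial^\alpha\chi_i|\leq C_\alpha\delta_i^{-|\alpha|}$ and $\sum\delta_i^q<\infty$. Let $z_i\in Z$ be a point nearest to $\supp\chi_i$, and let $f_i$ be the Taylor polynomial of degree $m$ of $f$ at $z_i$. Define
\begin{equation}\label{pf}
\langle\Pf(u/D),f\rangle=\sum_i\langle u,D^{-1}\chi_i(f-f_i)\rangle .
\end{equation}
On $\supp u\cap\supp\chi_i$ we have $D\geq\varepsilon_i=c'\delta_i^\nu$. Fix a smooth function $\beta$ equal to $0$ near $0$ and to $1$ on $[1/2,\infty)$. In the $i$-th term we may replace $D^{-1}$ by $D^{-1}\beta(D/\varepsilon_i)$, whose $C^k$ norm is $O(\varepsilon_i^{-k-1})$. By Taylor's formula this term is at most
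$$
C\,\delta_i^{\,m+1-k-\nu(k+1)}\|f\|_{C^{m+1}} .
$$
For $m+1\geq q+k+\nu(k+1)$ the series defines a distribution of order $\leq m+1$, supported in $\supp u\cup Z$. If $f$ vanishes near $Z$, all the $f_i$ vanish and the sum is $\langle u,f/D\rangle$. \cqfd

Call a cyclic family $Y$ \emph{tame} if each pair $(Y_n,D)$ satisfies the hypothesis of Lemma \ref{ldiv}. Call it \emph{uniformly tame} if, for each $n$, the exponent is uniform.

\begin{theorem}[Localization]\label{tloc}
Let $Y$ be a cyclic family and $Z=Y\cap D^{-1}(0)$.\\
i) Every cocycle $\psi\in C_Y$ is cohomologous to $\beta(D)\psi$, for any $\beta\in C^\infty(\rr)$ with $\beta(0)=1$.\\
ii) If $Y$ is tame, then $HP^\bullet_\ds(\Ac)_{[Z]}\to HP^\bullet_\ds(\Ac)_{[Y]}$ is an isomorphism. Its inverse is induced by
\begin{equation}\label{loc}
\psi\mapsto\psi-\Pf(\psi/D)\,\Theta\,\partial ,
\end{equation}
where $\Pf$ is applied on each tensor summand of $\Omega\Ac$. If $Y$ is uniformly tame, the same holds for $HP_\tp$.
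\end{theorem}
\pf i) Write $1-\beta(t)=t\beta_1(t)$. Then $\chi=\beta_1(D)\psi$ is a cocycle, and $\psi-\beta(D)\psi=D\chi=\chi\Theta\partial$ by Lemma \ref{lhom}.

ii) On $C_Y/C_Z$, multiplication by $D$ is injective because $D>0$ on $Y\setminus Z$. It is surjective by Lemma \ref{ldiv}, and null-homotopic by Lemma \ref{lhom}. Hence $C_Y/C_Z$ is acyclic, which gives the isomorphism.

Let $\psi$ be a cocycle and $\chi=\Pf(\psi/D)$. Modulo $C_Z$ we have $D\chi\equiv\psi$, hence $\chi\partial\equiv0$ by injectivity. Therefore $\psi\equiv\chi\partial\Theta+\chi\Theta\partial\equiv\chi\Theta\partial$, and the cocycle (\ref{loc}) lies in $C_Z$. Only finitely many summands of $\Omega\Ac$ are involved, so in the uniform case all orders stay bounded. \cqfd

\begin{corollary}\label{cgroupoid}
Let $H$ be a real-analytic Lie groupoid with isotropy set $I$. Then $HP^\bullet_\ds(\cinfc(H))_{[I]}\cong HP^\bullet_\ds(\cinfc(H))$.
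\end{corollary}
\pf Take $Y_n=H^n$ and $\ell=0$. Near a point of $Z_n=I^{(n)}$, the function $D$ is comparable to an analytic function. So $Y$ is tame by the {\L}ojasiewicz inequality. \cqfd

In \cite[Remark 3.3]{P1} Perrot asks whether cyclic classes can be represented by distributions supported exactly on the loops. The corollary answers this for analytic groupoids, if distributions of locally finite order are allowed.

\section{Excision}\label{sexc}

We return to $H=S\rtimes G$, with $\ell$ as in section \ref{sconv}. The sets
$$
Y_n=\{((\xi_1,g_1),\dots,(\xi_n,g_n))\in H^n\ |\ (g_1,\dots,g_n)\in O^{(n)}\}
$$
form a cyclic family, and $Y_n\cap D^{-1}(0)=F^{(n)}$.

\begin{lemma}\label{ltransfer}
If the action of $O$ is (uniformly) tame, then $Y$ is (uniformly) tame.
\end{lemma}
\pf Let $\gamma\in Y_n$ be close to a given point of $F^{(n)}$. Replace each $\xi_{j+1}$ by $\xi_1\cdot g_1\cdots g_j$. This gives a composable tuple $\gamma'\in Y_n$, and induction on $j$ shows that $\dist(\gamma,\gamma')\leq CD(\gamma)^{1/2}$. Since $D^{1/2}$ is locally Lipschitz, $D(\gamma')\leq CD(\gamma)$.

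The product map from composable $n$-tuples to $H$ is a submersion. It preserves $D$, and the preimage of $F$ is $F^{(n)}$. So (\ref{loj}) yields $\dist(\gamma',F^{(n)})\leq CD(\gamma')^{1/\nu}$. The required inequality follows, with exponent $\max(2,\nu)$. \cqfd

We now recall the map $\tau_*$ from \cite[\S4]{P1}. Choose a metric on $B$ and a horizontal distribution on $M$. Let $h(b,b')$ be the operator carrying functions on $M_{b'}$ to functions on $M_b$ by parallel transport along the short geodesic. On a given compact set it is defined for $b'$ close to $b$. This suffices, since only germs along $O^{(n)}$ will matter. For $e_1,\dots,e_n\in\Ec$ put
\begin{equation}\label{tj}
T_j=e_j(g_j)\,U_{g_j}\,h(s(g_j),r(g_{j+1})).
\end{equation}

Let $X_K\subset X(T\Ec)$ be the subcomplex spanned by the tensors of total order $\leq-K$. If $K>d+k$, such a tensor defines a function $\Tr(T_1\cdots T_n)$ of class $C^k$ near $O^{(n)}$. This assignment commutes with contractions because $h(b,b)=1$, and with cyclic permutations by the trace property. Composing it with a cochain $\varphi$ on $\Cc$ of order $\leq k$, localized at $O$, gives a cochain $\tau_\varphi$ on $X_K$. If $\varphi$ is a cocycle, $\tau_\varphi$ represents $\tau_*[\varphi]$.

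A \emph{renormalization} of $\tau_\varphi$ is a periodic cochain $\tau_R$ on $X(T\Ec)$ which agrees with $\tau_\varphi$ on $X_K$ for some $K$. We use the following result of Perrot (\cite[\S2]{P2}, \cite[Proposition 4.2]{P1}).

\medskip
\noindent{\it Let $\varphi$ be a cocycle and $\sigma:\Ac\to\Ec$ a linear splitting. Let $\sigma_*$ apply $\sigma$ to each letter of a tensor. Then $\tau_R\partial\sigma_*$ represents $E^*\tau_*[\varphi]$, for every renormalization $\tau_R$.}

\medskip
Using local quantizations and a partition of unity, fix continuous maps $\sigma_j:\Ac\to\Ec^{-j}$ with the following properties. They act pointwise in $g$, the leading symbol of $\sigma_j(a)$ is $|\xi|^{-j}a$, and the complete symbol of $\sigma_j(a)$ has order $-\infty$ outside $\supp a$. We take $\sigma=\sigma_0$. Then
$$
\Ec=\sigma_0\Ac\oplus\dots\oplus\sigma_{K-1}\Ac\oplus\Ec^{-K}.
$$
Give these summands the weights $0,\dots,K$. On each tensor summand of $\Omega\Ec$, let $\Pi$ be the projection onto the part of total weight $\geq K$. Since contractions preserve $X_K$, the operator $\Pi$ is a projection of $X(T\Ec)$ onto $X_K$.

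Call a cochain on $X(T\Ec)$ \emph{admissible} if it is separately continuous in $e_1,\dots,e_n$, and vanishes whenever the product of their supports in $G$ misses $O^{(n)}$. The cochain $\tau_\varphi\Pi$ is an admissible renormalization.

\begin{lemma}\label{ladm}
Let $\varphi$ be a cocycle and $\tau_R$ an admissible renormalization. Then $\tau_R\partial\sigma_*\in C_Y$, and its class depends only on $[\varphi]\in HP^\bullet_\tp(\Cc)_{[O]}$, in a linear way. The cochains $\tau_\varphi\Pi\partial\sigma_*$ define in the same way a map to $HP^{\bullet+1}_\tp(\Ac)_{[Y]}$.
\end{lemma}
\pf Let $\chi$ be an admissible periodic cochain vanishing on $X_K$, and let $\mathscr R=\ker(T\Ec\to T\Ac)$. We have $\sigma_*(J\Ac)\subset J\Ec+\mathscr R$, hence
$$
\sigma_*\big((J\Ac)^{k+K}\big)\subset(J\Ec)^k+\mathscr R^K .
$$
As $\mathscr R^K\subset X_K$, the cochain $\chi\sigma_*$ is periodic. By the kernel theorem and admissibility it belongs to $C_Y$.

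Taking $\chi=\tau_R\partial$ proves the first assertion. Taking for $\chi$ the difference of two admissible renormalizations shows that the class does not depend on $\tau_R$. Linearity follows. If $\varphi=\varphi'\partial$, then $\tau_{\varphi'}\Pi\partial$ is an admissible renormalization of $\tau_\varphi$ with zero coboundary, so the class vanishes.

Finally, on each $\Ec^{\otimes n}$ the cochain $\tau_\varphi\Pi$ is controlled by a number of derivatives of the symbols that does not depend on their supports. The same is then true of all the cochains $\chi\sigma_*$ built from such renormalizations. They therefore have bounded order. \cqfd

\begin{theorem}\label{tmain}
Let $G$ act on the surjective submersion $\pi:M\to B$, and let $O\subset G$ be a closed Ad-invariant isotropic subset whose action is tame. Then $E^*\tau_*$ factors through a map
$$
\pi^!_G:HP^\bullet_\tp(\Cc)_{[O]}\to HP^{\bullet+1}_\ds(\Ac)_{[F]} .
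$$
It is given by
\begin{equation}\label{main}
\pi^!_G(\varphi)=\psi-\Pf(\psi/D)\,\Theta\,\partial,\qquad \psi=\tau_\varphi\Pi\partial\sigma_* ,
\end{equation}
with $\Theta$ and $\Pf$ defined by (\ref{theta}) and (\ref{pf}). If the action is uniformly tame, $\pi^!_G$ takes values in $HP^{\bullet+1}_\tp(\Ac)_{[F]}$.
\end{theorem}
\pf Lemma \ref{ladm} gives a map $[\varphi]\mapsto[\psi]$ into $HP^{\bullet+1}_\tp(\Ac)_{[Y]}$, and $\psi$ represents $E^*\tau_*[\varphi]$. By Lemma \ref{ltransfer} we may compose this map with the inverse isomorphism of Theorem \ref{tloc} ii). \cqfd

By (\ref{pairing}), the higher index of $u$ is thus determined by the jets of $u$ and $u^{-1}$ along the sets $F^{(n)}$. Since $F\subset\pi^*O$, Proposition \ref{ptame} i) shows that the theorem contains the commutative diagram of \cite[Theorem 5.6]{P1}.

\begin{remark}
\textup{For an arbitrary smooth action, Theorem \ref{tloc} i) shows that $E^*\tau_*[\varphi]$ has representatives $\beta(D)\psi$ supported in $Y\cap\{D\leq\varepsilon\}$, for every $\varepsilon>0$. Section \ref{ssharp} shows that $\varepsilon=0$ cannot always be reached.}
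\end{remark}

\begin{corollary}\label{call}
For a real-analytic action and any $[\varphi]\in HP^\bullet_\tp(\Cc)$, the class $E^*\tau_*[\varphi]$ is represented by distributions supported on the loops of $H$ along which $L=0$.
\end{corollary}
\pf By \cite[Theorem 4.7]{P1} the class comes from $HP^{\bullet+1}_\tp(\Ac)$. Apply Theorem \ref{tloc} to the family $(H^n)$, which is tame as in Corollary \ref{cgroupoid}. \cqfd

\section{The residue formula}\label{szeta}

In this section $G$, $M$, $\pi$ and the action are real-analytic, and $O$ is a closed analytic submanifold. Put $p=\dim O+d$. A distribution on $G^n$ is \emph{regular along $O$} if it is locally of the form $f\mapsto\int_{O^{(n)}}(Af)\,dm$, where $A$ is a smooth differential operator on $G^n$ and $dm$ a smooth density. A cochain is regular if all its restrictions to the spaces $\Cc^{\otimes n}$ are. Examples are all localized cochains on a discrete group, and integration against a smooth class function on a compact group with $O=G$.

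Let $Q$ be a smooth family of positive elliptic operators of order one on the fibres. As in \cite[\S5]{P1}, we modify its complex powers by smoothing operators so that they are properly supported, and we keep $Q^0=1$. The group law then holds modulo smoothing operators.

Write $\mathbf g=(g_1,\dots,g_n)$. Moving the diffeomorphisms to the right puts $T_1\cdots T_n$ in the form $PU_\kappa$. Here $P$ is pseudodifferential, and $U_\kappa$ is the pullback by a smooth family of local diffeomorphisms $\kappa_{\mathbf g}$ of $M_{r(g_1)}$. For $\mathbf g\in O^{(n)}$, the map $\kappa_{\mathbf g}$ is the action of $g_1\cdots g_n$. If $Q^{-z}$ is inserted anywhere in the product, $P$ becomes a holomorphic family of order $-z$.

\begin{lemma}\label{lzeta}
Let $u$ be regular along $O$. Let $P(z)$ be an entire family of classical operators of order $-z$, smooth in $\mathbf g$ and compactly supported. Then
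$$
\zeta(z)=\langle u,\Tr(P(z)U_\kappa)\rangle
$$
extends meromorphically to $\mathbb C$, with poles of order at most $p$. Its Laurent coefficients depend continuously on $P$. It is entire if the symbol of $P$ has order $-\infty$ near all $(\mathbf g,\xi)$ such that $\mathbf g\in O^{(n)}$ and $(\xi,g_1\cdots g_n)\in F$.
\end{lemma}
\pf For $\mathrm{Re}\,z\gg0$ the trace is $\int K_z(\kappa(y),y)\,dy$, where $K_z$ is the kernel of $P(z)$. The part of the integral supported where $\kappa(y)\neq y$ is entire. In analytic fibre coordinates, the rest is a finite sum of integrals
$$
\iint e^{\ii\langle v,\xi\rangle}a(z,\mathbf g,y,\xi)\,dy\,d\xi,\qquad v=\kappa_{\mathbf g}(y)-y,
$$
with $a$ a classical symbol of order $-z$. The phase is critical where $v=0$ and ${}^t(\partial_yv)\xi=0$. Over $O^{(n)}$ these are exactly the fixed covectors. The last assertion follows by integration by parts.

Expand $a$ into homogeneous terms. After enough terms, the remainder contributes a function holomorphic in any prescribed right half-plane. Apply the operator $A$ defining $u$ under the integral sign. Each derivative of the exponential brings down a factor linear in $\xi$. On $O^{(n)}$, the vector $v$ is an analytic function of $y$ and $g=g_1\cdots g_n$ only, so we may integrate along the fibres of $O^{(n)}\to O$. In polar coordinates we are left with finitely many integrals
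\begin{equation}\label{polar}
\int_{O\times\rr^d}\int_{S^{d-1}}w_s(\langle v,\omega\rangle)\,b(s,g,y,\omega)\,d\omega\,dg\,dy,\qquad s\in\mathbb Z-z .
\end{equation}
Here $b$ is smooth, compactly supported and entire in $s$, and
$$
w_s(t)=\int_0^\infty e^{\ii\rho t}\chi(\rho)\rho^{s-1}d\rho ,
$$
with $\chi=0$ near $0$ and $\chi=1$ near infinity.

The Fourier transform of $\rho_+^{s-1}$ gives
$$
w_s(t)=\Gamma(s)(0-\ii t)^{-s}+\tilde w_s(t).
$$
The function $\tilde w_s$ is smooth in $t$, and meromorphic in $s$ with simple poles at $0,-1,-2,\dots$. For non-integer $s$ with $\mathrm{Re}\,s<0$ this is an identity of continuous functions, and the first term vanishes at $t=0$. It thus suffices to continue (\ref{polar}) with $w_s(t)$ replaced by $(0-\ii t)^{-s}$, near a point where $v$ is not identically zero.

By Hironaka's theorem \cite{Hi}, a neighbourhood of such a point is the image of a proper analytic map $\mu$, which is an isomorphism outside null sets and has the following property. In local coordinates $t=(t_1,\dots,t_p)$ on its source, $v\circ\mu=t^\alpha v'(t)$ with $v'$ nowhere zero, and the Jacobian of $\mu$ is a monomial times a unit. On each orthant
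$$
(0-\ii\langle v,\omega\rangle)^{-s}=|t^\alpha|^{-s}(0\mp\ii\langle v'(t),\omega\rangle)^{-s}.
$$
Zero is a regular value of $\omega\mapsto\langle v'(t),\omega\rangle$. The integral of the last factor against $b$ over the sphere is therefore smooth in $t$ and entire in $s$.

After a partition of unity we obtain integrals $\int|t^\alpha|^{-s}b'(s,t)\,dt$ over orthants, with $b'$ smooth up to the boundary. Integration by parts in each variable continues them meromorphically. Their poles have order at most $p$ and lie at positive rational $s$, away from the poles of $\Gamma$. Each step is continuous in $P$. \cqfd

Let $\ln Q=-\frac{d}{dz}Q^{-z}|_{z=0}$ and $\ad T=\ln Q\cdot T-T\cdot\ln Q$, each $Q$ acting on the appropriate fibre. The family $Q^{-z}T_iQ^z$ consists of classical operators of order $0$ composed with a fixed diffeomorphism. Modulo smoothing operators its Taylor coefficients at $0$ are $(-1)^l\ad^lT_i/l!$. So $\ad^lT_i$ has the same form as $T_i$, and no larger microsupport.

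For $u$ regular and $a_1,\dots,a_n\in\Ac$, define $T_j$ by (\ref{tj}) with $e_j=\sigma(a_j)$, and set
\begin{equation}\label{ri}
R_i(u)=\sum_{l=1}^p\frac{(-1)^{l-1}}{l!}\mathop{\mathrm{Res}}_{z=0}\,z^{l-1}\big\langle u,\Tr\big(T_1\cdots T_{i-1}(\ad^lT_i)\,Q^{-z}\,T_{i+1}\cdots T_n\big)\big\rangle .
\end{equation}
For a cochain $\varphi$ on $\Cc$ and $f\in\Cc^{\otimes n}$, write $\varphi_n(f)=\varphi(f)$ in the even case and $\varphi_{n,j}(f)=\varphi(\langle f\rangle_j)$ in the odd case.

\begin{theorem}\label{tres}
Suppose that the action and the closed submanifold $O$ are real-analytic, and let $\varphi$ be a cocycle of bounded order which is regular along $O$. If $\varphi$ is even, $\pi^!_G[\varphi]$ is represented by the cocycle
$$
\natural(a_1\otimes\dots\otimes a_{n-1}\dd a_n)\mapsto R_n(\varphi_n).
$$
If $\varphi$ is odd, it is represented by the cocycle
$$
a_1\otimes\dots\otimes a_n\mapsto\sum_{1\leq i<j\leq n}R_i(\varphi_{n,j}).
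$$
\end{theorem}
\pf Put $\zeta_j(z)=\Tr(T_1\cdots T_jQ^{-z}T_{j+1}\cdots T_n)$, so that $\zeta_0=\zeta_n$. Let $\mathrm{CT}$ denote the constant term of the Laurent expansion at $z=0$. For $e=e_1\otimes\dots\otimes e_n$ define
$$
\tau_R(e)=\mathrm{CT}\langle\varphi_n,\zeta_n\rangle,\qquad \tau_R(\langle e\rangle_j)=\mathrm{CT}\langle\varphi_{n,j},\zeta_{j-1}\rangle ,
$$
according to the parity of $\varphi$. The second formula is consistent by cyclicity of the trace.

The contractions occurring in (\ref{cq}) never take place at the position of $Q^{-z}$. They therefore commute with these traces, and $\tau_R$ is periodic. For large $K$ the zeta-functions of chains in $X_K$ are holomorphic at $0$, so $\tau_R=\tau_\varphi$ on $X_K$. By Lemma \ref{lzeta}, $\tau_R$ is an admissible renormalization.

The Taylor expansion of $Q^{-z}T_iQ^z$ gives
$$
T_iQ^{-z}-Q^{-z}T_i=\sum_{l=1}^p\frac{(-1)^{l-1}}{l!}z^l(\ad^lT_i)Q^{-z}+z^{p+1}W(z)+zW'(z).
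$$
Here $W(z)$ is a holomorphic family of order $-z$ composed with a diffeomorphism, and $W'(z)$ is a holomorphic family of smoothing operators. The poles have order at most $p$, so the last two terms do not contribute to the constant term. Hence, for $e_j=\sigma(a_j)$,
\begin{equation}\label{diff}
\mathrm{CT}\langle u,\zeta_i-\zeta_{i-1}\rangle=R_i(u).
\end{equation}

If $\varphi$ is an even cocycle, $\varphi_n$ is cyclically invariant. Then
$$
\tau_R\partial\langle e\rangle_n=\mathrm{CT}\langle\varphi_n,\zeta_n-\zeta_{n-1}\rangle=R_n(\varphi_n).
$$
If $\varphi$ is an odd cocycle, $\sum_j\varphi_{n,j}=0$. Then
$$
\tau_R\partial e=\sum_j\mathrm{CT}\langle\varphi_{n,j},\zeta_{j-1}-\zeta_0\rangle=\sum_{i<j}R_i(\varphi_{n,j})
$$
by (\ref{diff}). So the stated cocycles are $\tau_R\partial\sigma_*$.

Suppose that $\supp a_1\times\dots\times\supp a_n$ misses $F^{(n)}$. By Egorov's theorem, the symbol of the operator in (\ref{ri}) has order $-\infty$ near $(\mathbf g,\xi)\in O^{(n)}\times_BS$, unless $(\xi\cdot g_1\cdots g_{j-1},g_j)\in\supp a_j$ for all $j$. By Lemma \ref{lzeta} the zeta-functions in (\ref{ri}) are then entire, and $R_i=0$. Thus $\tau_R\partial\sigma_*$ is supported on $F^{(n)}$.

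By Lemma \ref{ladm} it is cohomologous in $C_Y$ to the cocycle $\psi$ of (\ref{main}). The action is tame, so $HP_\ds(\Ac)_{[F]}\to HP_\ds(\Ac)_{[Y]}$ is injective. Hence $\tau_R\partial\sigma_*$ represents $\pi^!_G[\varphi]$. \cqfd

When the poles are simple, only the term $l=1$ survives, and we recover the formulas of \cite[Theorem 5.6]{P1}.

\begin{remark}
\textup{For $\dim O=0$ the bound on the poles is optimal. Let $d\geq2$, let $Q=(1+\Delta)^{1/2}$ on the flat torus $\TT^d$, and let $\mathbb Z$ act through
$$
g(x)=(x_1+\tfrac12\sin x_1\cdots\sin x_d,\ x_2,\dots,x_d).
$$
For $s$ near $d-1$, the kernel of $Q^{-s}$ is $c(s)|x-y|^{s-d}$ plus a bounded holomorphic term, and $c(d-1)\neq0$. Up to a function holomorphic at $0$, we get
$$
\Tr(Q^{1-d}U_gQ^{-z})=c(z+d-1)\int_{\TT^d}|\tfrac12\sin x_1\cdots\sin x_d|^{z-1}dx ,
$$
which has a pole of order $d$ at $z=0$.}

\textup{Regularity cannot be omitted from Lemma \ref{lzeta}. For $G=O=M=\TT$, general distributions give the series $\sum_kc_k(1+k^2)^{-z/2}$ with arbitrary coefficients of polynomial growth. These need not continue meromorphically. Formula (\ref{main}) still applies in that case.}
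\end{remark}

\section{A counterexample}\label{ssharp}

Let $\TT=\rr/2\pi\mathbb Z$. We take $B$ to be a point, $G=\TT^2$ with its normalized Haar measure, and $M=\mathbb{CP}^1\times\TT$. An element $\theta=(\theta_1,\theta_2)$ acts on $\mathbb{CP}^1$ by the inverse of $\rho_1(\theta)=\mathrm{diag}(1,e^{\ii\theta_1})$, and trivially on $\TT$. The poles are $0=[1:0]$ and $\infty=[0:1]$. The action is isometric, so $F=\pi^*O$. We scale distances in $G$ so that its diameter is less than $1$.

\begin{theorem}\label{tsharp}
Let $O\subset G$ be closed and $O_0=O\cap\{\theta_1=0\}$. The following are equivalent.\\
i) The action of $O$ is tame.\\
ii) The map $E^*\tau_*$ sends $HP^0_\tp(\Cc)_{[O]}$ into the image of $HP^1_\ds(\Ac)_{[\pi^*O]}$ in $HP^1(\Ac)$.\\
iii) Either $O_0$ is empty, or there are $c,\nu>0$ with $|\theta_1|\geq c\,\dist(\theta,O_0)^\nu$ on $O$.\\
In particular ii) fails for the smooth closed curve $\theta_1=\exp(-1/\sin^2(\theta_2/2))$.
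\end{theorem}
\pf Theorem \ref{tmain} gives i)$\Rightarrow$ii).

For iii)$\Rightarrow$i), let $\Lambda=\{0,\infty\}\times S^*\TT\subset S$. The circle $\theta_1$ acts freely outside $\Lambda$, and with weights $\pm1$ normally to $\Lambda$. Hence $D^{1/2}\geq c\,|\theta_1|\dist(\xi,\Lambda)$. For $\theta\in O$, the distance from $(\xi,\theta)$ to $F$ is at most $\dist(\xi,\Lambda)$ and at most $\dist(\theta,O_0)$. This gives (\ref{loj}).

We now assume ii) and prove iii). Let $\varphi$ be a finite measure supported in $O$. It is a trace on the commutative algebra $\Cc$, localized at $O$. Let $\eta$ be a cocycle supported on the sets $F^{(n)}$ and representing $E^*\tau_*[\varphi]$.

\medskip
\noindent\emph{Step 1: equivariant symbols.} Let $\rho$ be a representation of $G$ on a finite-dimensional space $V$. Let $a:S\to GL(V)$ be a symbol invariant under the operators $\rho(\theta)U_\theta$. Then $u_a=1+(a-1)\rho$ is an invertible matrix over the unitalization of $\Ac$, with inverse $u_{a^{-1}}$.

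The map $P\mapsto P\rho$ is a homomorphism from invariant operators to matrices over $\Ec$. Apply it to an invariant operator with symbol $a$, and to its inverse modulo the projections onto kernel and cokernel. This gives
$$
\langle\tau_*[\varphi],\mathrm{Ind}_E[u_a]\rangle=\epsilon\langle\varphi,\ind a\rangle ,
$$
where $\ind a\in C^\infty(G)$ is the character of the equivariant index and $\epsilon$ is a universal sign.

The right-hand side of (\ref{pairing}) is the value of $\eta$ on
$$
\Ch(u_a)=\sum_{k\geq0}\mathrm{tr}\big(u_a^{-1}(du_a\,du_a^{-1})^kdu_a\big).
$$
Each component of this form is a matrix trace of a tensor product of factors $(a^{\pm1}-1)\rho$. Let $f\in C^\infty(G)$ act on functions on $H^n$ as multiplication by $f(g_1+\dots+g_n)$. Twisting $\rho$ by a character $f$ multiplies both $\Ch(u_a)$ and $\ind a$ by $f$. By density of trigonometric polynomials,
\begin{equation}\label{char}
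\langle\eta,f\Ch(u_a)\rangle=\epsilon\langle\varphi,f\ind a\rangle\qquad\text{for all }f\in C^\infty(G).
\end{equation}

\noindent\emph{Step 2: two symbols.} Give $M$ its standard invariant spin$^c$ structure, and embed the spinor bundle equivariantly in a trivial bundle. Let $q(\xi)$ be the projection onto the positive eigenspace of the symbol of the Dirac operator.

Let $p_0=\mathrm{diag}(1,0)$. Let $p_1:\mathbb{CP}^1\to M_2(\mathbb C)$ be the tautological projection, composed with an equivariant map of degree one that collapses a neighbourhood of each pole to that pole. Both projections are invariant for $\rho_1$. We have $p_1=\mathrm{diag}(1,0)$ near $0$ and $p_1=\mathrm{diag}(0,1)$ near $\infty$. With $t$ the coordinate on the second factor of $M$, put
$$
a_k=1+(e^{\ii t}-1)\,q\otimes p_k,\qquad k=0,1 .
$$
This is the symbol of the Toeplitz operator defined by $e^{\ii t}$ and the Dirac operator twisted by the line bundle $\mathrm{Im}\,p_k$. By the odd Atiyah--Singer theorem \cite{BD}, its ordinary index is $\pm(1+\deg\mathrm{Im}\,p_k)$. So $j=\ind a_1-\ind a_0$ is a trigonometric polynomial in $\theta_1$ with $j(0)=\pm1$.

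\medskip
\noindent\emph{Step 3: division by $e^{\ii\theta_1}-1$.} Let $x_i\in\mathbb{CP}^1$ be the point under $\xi_i$. The component of $\Ch(u_{a_1})$ on $H^n$ is that of $\Ch(u_{a_0})$ multiplied by
$$
\mathrm{tr}\big(p_1(x_1)\rho_1(g_1)\cdots p_1(x_n)\rho_1(g_n)\big).
$$
Put $\theta=g_1+\dots+g_n$. This factor equals $1$ when all the $x_i$ are near $0$, and $e^{\ii\theta_1}$ when they are all near $\infty$. At a point of $F^{(n)}$ with $\theta_1\neq0$, either all the $x_i$ equal $0$ or all equal $\infty$.

Choose $\beta\in C^\infty(\mathbb{CP}^1)$ equal to $0$ near $0$ and to $1$ near $\infty$. Define a distribution on $G$ by
$$
\langle\Psi,f\rangle=\epsilon\langle\eta,f\,\beta(x_1)\Ch(u_{a_0})\rangle .
$$
Subtract the two instances of (\ref{char}) and use the support condition on $\eta$. We get
\begin{equation}\label{div}
\supp\Psi\subset O,\qquad (e^{\ii\theta_1}-1)\Psi=j\varphi\quad\text{on }\{\theta_1\neq0\}.
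\end{equation}

\noindent\emph{Step 4: choice of $\varphi$.} Suppose that iii) fails. Then there are points $\theta^m\in O\setminus O_0$ such that, with $r_m=\dist(\theta^m,O_0)$,
$$
0<|\theta^m_1|<4^{-m}r_m^m .
$$
Passing to a subsequence, we may assume that the $\theta_1^m$ are small and all have the same sign. Take $\varphi=\sum_m2^{-m}\delta_{\theta^m}$. By (\ref{div}), outside $O_0$ the distribution $\Psi$ is the measure
$$
\sum_m2^{-m}\frac{j(\theta_1^m)}{e^{\ii\theta_1^m}-1}\,\delta_{\theta^m} .
$$
The arguments of these coefficients lie in a fixed small interval.

Let $f_m\geq0$ be a bump function with $f_m(\theta^m)=1$, supported within distance $r_m/2$ of $\theta^m$, and such that $\|f_m\|_{C^N}\leq C_Nr_m^{-N}$. Then
$$
|\langle\Psi,f_m\rangle|\geq c\,2^{-m}|\theta_1^m|^{-1}\geq c\,2^mr_m^{-m}.
$$
But $\Psi$ has some finite order $N$, so the left-hand side is $O(r_m^{-N})$. This is a contradiction. \cqfd

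\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah: Resolution of singularities and division of distributions, {\it Comm. Pure Appl. Math.} {\bf 23} (1970).

\bibitem{BD} P. Baum, R. G. Douglas: $K$-homology and index theory, {\it Proc. Sympos. Pure Math.} {\bf 38}, Part 1 (1982).

\bibitem{BV} N. Berline, M. Vergne: Classes caract\'eristiques \'equivariantes. Formule de localisation en cohomologie \'equivariante, {\it C. R. Acad. Sci. Paris} {\bf 295} (1982).

\bibitem{BM} E. Bierstone, P. Milman: Semianalytic and subanalytic sets, {\it Publ. Math. IH\'ES} {\bf 67} (1988).

\bibitem{BH} J. Br\"uning, E. Heintze: The asymptotic expansion of Minakshisundaram--Pleijel in the equivariant case, {\it Duke Math. J.} {\bf 51} (1984).

\bibitem{CM} A. Connes, H. Moscovici: The local index formula in noncommutative geometry, {\it Geom. Funct. Anal.} {\bf 5} (1995).

\bibitem{CQ} J. Cuntz, D. Quillen: Cyclic homology and nonsingularity, {\it J. Amer. Math. Soc.} {\bf 8} (1995).

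\bibitem{Da} N. V. Dang: Extension of distributions, scalings and renormalization of QFT on Riemannian manifolds, arXiv:1411.3670.

\bibitem{Go} T. Goodwillie: Cyclic homology, derivations, and the free loopspace, {\it Topology} {\bf 24} (1985).

\bibitem{Hi} H. Hironaka: Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, {\it Ann. of Math.} {\bf 79} (1964).

\bibitem{Lo} S. {\L}ojasiewicz: Sur le probl\`eme de la division, {\it Studia Math.} {\bf 18} (1959).

\bibitem{Ni} V. Nistor: Higher index theorems and the boundary map in cyclic cohomology, {\it Doc. Math.} {\bf 2} (1997).

\bibitem{P1} D. Perrot: Local index theory for certain Fourier integral operators on Lie groupoids, arXiv:1401.0225.

\bibitem{P2} D. Perrot: Extensions and renormalized traces, arXiv:0908.1757.

\bibitem{P3} D. Perrot: Index theory for improper actions: localization at units, arXiv:1612.04090.

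\bibitem{P4} D. Perrot: Localization over complex-analytic groupoids and conformal renormalization, {\it J. Noncommut. Geom.} {\bf 3} (2009).

\bibitem{PPT} M. Pflaum, H. Posthuma, X. Tang: On the Hochschild homology of convolution algebras of proper Lie groupoids, arXiv:2009.03216.

\bibitem{Ra} P. Ramacher: Singular equivariant asymptotics and Weyl's law, arXiv:1001.1515.

\bibitem{SS} A. Savin, E. Schrohe: Analytic and algebraic indices of elliptic operators associated with discrete groups of quantized canonical transformations, arXiv:1812.11550.

\bibitem{St} E. M. Stein: {\it Singular integrals and differentiability properties of functions}, Princeton University Press (1970).

\bibitem{Te} N. Teleman: Microlocalisation de l'homologie de Hochschild, {\it C. R. Acad. Sci. Paris} {\bf 326} (1998).

\end{thebibliography}

\end{document}
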